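\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,urlcolor=black,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{question}{Question}

\newcommand{\rrs}{\mathsf{RRS}}
\newcommand{\prop}{\mathsf{Prop}}
\newcommand{\mms}{\mathsf{MMS}}
\newcommand{\Top}{\mathsf{Top}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\public}{\mathsf{PublicGoods}}
\newcommand{\private}{\mathsf{PrivateGoods}}
\newcommand{\decision}{\mathsf{PublicDecisions}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LC}{\mathcal{L}}
\newcommand{\E}{\mathbb{E}}
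\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\eps}{\varepsilon}
\newcommand{\val}{\mathrm{val}}

\title{On Fair Shares of Indivisible Public Goods:\\ Computing Pareto Optimality Costs One Good per Agent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the problem of choosing $k$ indivisible public goods for $n\le k$ agents with additive valuations. It is easy to give every agent her Round Robin Share (RRS), the value of her $\lfloor k/n\rfloor$ favorite goods, and some allocation that does so is Pareto-optimal (PO). Garg, Kulkarni and Murhekar asked whether an RRS+PO allocation can be found in polynomial time. We show that it cannot unless $\PP=\NP$, and we determine exactly how much can be guaranteed.

For every fixed ratio $\kappa=k/n\ge1$, a polynomial-time algorithm finds a PO allocation in which each agent receives the value of her $\kappa-1$ favorite goods. Guaranteeing $\kappa-1+\delta$ goods is $\NP$-hard for every $\delta>0$, even with weak Pareto optimality. Thus the optimal approximation factors are $(\kappa-1)/\lfloor\kappa\rfloor$ for RRS and $1-1/\kappa$ for proportionality. When $k=n$, no constant factor is achievable. Binary valuations behave differently and admit exact RRS+PO in polynomial time. Our lower bound carries over to public decision making. For private goods, we show that it is $\NP$-hard to combine PO with RRS, or with any constant approximation of the maximin share above $2/3$.
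\end{abstract}

\section{Introduction}
A basic way to be fair is to promise every agent a \emph{share}: a level of utility that depends only on her own valuation. Shares never conflict with efficiency, since a Pareto improvement preserves every such promise. Hence any share that can be guaranteed at all can be guaranteed by a Pareto-optimal (PO) allocation. This argument does not say how to find the allocation. We ask how much of a share must be given up to find one in polynomial time.

We work mainly in the $\public$ model of Garg, Kulkarni and Murhekar~\cite{GKM}. Here $n$ agents jointly select $k\ge n$ out of $m$ goods, and everyone benefits from every selected good. The \emph{Round Robin Share} (RRS) of an agent is the value of her $\lfloor k/n\rfloor$ favorite goods. Her \emph{proportional share} (Prop) is $1/n$ times the value of her $k$ favorite goods.

\begin{example}\label{ex:journals}
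Fifty departments share a budget for one hundred journal subscriptions. Letting each department name two journals satisfies RRS. However, journals that are moderately useful to many departments may then be left out, and a different list may be better for every department.
\end{example}

Garg \textit{et al.}~\cite{GKM} showed that the leximin mechanism is RRS and PO, and that it is $\NP$-hard to compute. They asked whether this hardness can be avoided by another algorithm.

\begin{question}\label{q:main}
Can an RRS+PO allocation of public goods be computed in polynomial time? If not, what is the largest share that can be computed together with PO?
\end{question}

\paragraph{A sharp threshold.}
Let $\Top_i(s)$ be the value to agent $i$ of her $s$ favorite goods, interpolated linearly when $s$ is not an integer. We answer Question~\ref{q:main} for every fixed ratio $\kappa=k/n$. Assuming $\PP\ne\NP$, for every constant $s$:
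\begin{equation}\label{eq:threshold}
\boxed{\text{PO and utility at least }\Top_i(s)\text{ for all }i\text{ is achievable in polynomial time}\iff s\le\kappa-1}
\end{equation}
The lower bound (Theorem~\ref{thm:hard}) is our main result. It holds even if the algorithm only has to avoid allocations that can be improved strictly for \emph{every} agent. For instances with the ratio of Example~\ref{ex:journals}, it says that an efficient procedure can promise each department the value of one journal, and no larger constant. Table~\ref{tab:results} lists the resulting approximation factors.

\begin{table}[t]
\centering
\begin{tabular}{|c|c|c|}\hline
Guarantee, together with PO & Always exists & Optimal in polynomial time\\\hline\hline
RRS & $1$ & $(\kappa-1)/\lfloor\kappa\rfloor$ (Corollary~\ref{cor:factors})\\\hline
Prop & $\lfloor\kappa\rfloor/\kappa$ & $1-1/\kappa$ (Corollary~\ref{cor:factors})\\\hline
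Max-min utility, $\kappa$ an integer & $1$ & $1-1/\kappa$ (Corollary~\ref{cor:factors})\\\hline
RRS, $\{0,1\}$ valuations & $1$ & $1$ (Theorem~\ref{thm:binary})\\\hline
\end{tabular}
\caption{Approximation factors for $\public$ with $k=\kappa n$, assuming $\PP\neq\NP$.}
\label{tab:results}
\end{table}

\paragraph{Fractional and integral efficiency.}
The algorithm behind~\eqref{eq:threshold} is simple: it rounds up a vertex of a linear program. Like many algorithms in fair division, it ensures the stronger property of \emph{fractional} Pareto optimality (fPO). A small example shows that its guarantee is the best one compatible with fPO (Theorem~\ref{thm:fpo}). That example is no obstacle to PO, which leads to the following question.

\begin{question}
Can an algorithm guarantee a larger share by returning allocations that are PO but not fPO?
\end{question}

Theorem~\ref{thm:hard} says that it cannot. The difficulty in proving this is that an approximate guarantee leaves the algorithm much freedom. It may have linearly many goods to spare, and it can use them to produce a utility vector that is hard to dominate. The reduction must improve \emph{every} such output, without harming a single agent.

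In the fractional example, each agent gains by giving up a small fraction of a favorite good to pay for goods that everybody likes. We make this trade integral using an instance of Label Cover. A few of the selected goods encode a labeling and spread a small amount of value over the agents. A poor labeling spreads this value almost evenly. A satisfying labeling concentrates it on a few agents, each of whom can then give up a whole good. The goods bought in exchange compensate everybody else.

\paragraph{Connections to the other models.}
The work of Garg \textit{et al.}~\cite{GKM} relates $\public$ to the division of private goods ($\private$) and to public decision making ($\decision$).

\begin{question}
Is it also hard to combine shares with PO in these two models?
\end{question}

Our lower bound transfers to $\decision$ without loss (Corollary~\ref{cor:decision}). For $\private$, two short reductions show that PO is $\NP$-hard to combine with a $(5/6+\delta)$-approximation to RRS, or with a $(2/3+\delta)$-approximation to the maximin share (MMS); see Theorem~\ref{thm:private}. In particular, the polynomial-time $3/4$-MMS guarantee~\cite{GT} cannot be made Pareto-optimal unless $\PP=\NP$. We do not claim that the bounds for these two models are tight.

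\subsection{Other related work}
\smallskip\noindent\textbf{Shares and PO.}
The closest earlier result is due to Conitzer, Freeman and Shah~\cite{CFS}, who introduced RRS. They proved that in $\decision$ it is $\NP$-hard to combine PO with \emph{exact} RRS, or even with the weaker pessimistic proportional share. For private goods they achieved the latter share with PO in polynomial time. Proportionality up to one item can also be computed with PO for private items, by rounding an efficient fractional allocation~\cite{BK,AMS}. Our algorithm follows this approach, and uses the bound on fractional coordinates of a vertex that is familiar from scheduling~\cite{LST}. The maximin share is due to Budish~\cite{Budish}, and Kulkarni \textit{et al.}~\cite{KMT} studied it together with approximate PO.

\smallskip\noindent\textbf{Voting and committee selection.}
For binary valuations, Dong~\cite{Dong} proved that finding a PO committee with justified representation is $\NP$-hard. Jin \textit{et al.}~\cite{JLT} showed that justified representation is incompatible with fPO. Peters \textit{et al.}~\cite{PVY} computed representative committees that are approximately fPO, and Becker \textit{et al.}~\cite{BBFGO} studied fPO committees through their characterization by weighted welfare. Justified representation is a guarantee to groups. For the individual guarantee RRS, binary valuations are easy (Theorem~\ref{thm:binary}).

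\smallskip\noindent\textbf{Core.}
Fain \textit{et al.}~\cite{FMS} studied approximate cores for indivisible public goods. Becker, Greger and Peters~\cite{BGP} recently showed that for binary valuations a core committee exists and can be found in polynomial time. Such a committee is weakly PO and satisfies RRS. Theorem~\ref{thm:hard} shows that for additive valuations these two properties alone are hard to obtain together.

\smallskip\noindent\textbf{Hardness of approximation.}
Our reduction starts from the PCP and parallel repetition theorems~\cite{ALMSS,Raz}. It hashes labels into buckets, as in the partition systems used for Set Cover by Lund and Yannakakis~\cite{LY} and Feige~\cite{Feige}.

\section{Notation and Preliminaries}
\paragraph{Problem setting.}
An instance of $\public$ has agents $\A=[n]$, goods $\G=[m]$, an integer $k$ with $n\le k\le m$, and rational values $v_{ij}\ge0$. The valuations are \emph{binary} if all $v_{ij}\in\{0,1\}$. An \emph{allocation} is a set $\x\subseteq\G$ with $|\x|\le k$, and it gives agent $i$ utility $v_i(\x)=\sum_{j\in\x}v_{ij}$. For $\y\in[0,1]^m$ we write $|\y|=\sum_jy_j$ and $v_i(\y)=\sum_jv_{ij}y_j$. We call $\y$ a \emph{fractional allocation} if $|\y|\le k$.

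\paragraph{Fairness notions.}
For real $s\ge0$, let
\[
\Top_i(s)=\max\{v_i(\y):\y\in[0,1]^m,\ |\y|\le s\}.
\]
This function is concave and non-decreasing, with $\Top_i(0)=0$. The two shares of agent $i$ are
\[
\rrs_i=\Top_i(\lfloor k/n\rfloor)\qquad\text{and}\qquad\prop_i=\Top_i(k)/n.
\]
An allocation $\x$ is $\alpha$-RRS if $v_i(\x)\ge\alpha\rrs_i$ for all $i$, and similarly for other shares. The \emph{max-min utility} of an instance is the largest value of $\min_iv_i(\x)$ over all allocations $\x$.

\paragraph{Pareto optimality.}
We say $\y$ \emph{dominates} $\x$ if $v_i(\y)\ge v_i(\x)$ for all $i$, strictly for some $i$. An allocation is PO if no allocation dominates it, and fPO if no fractional allocation dominates it. It is \emph{weakly PO} if no allocation is strictly better for every agent. Thus fPO implies PO, which implies weak PO.

We call a search problem $\NP$-hard if a polynomial-time algorithm for it would imply $\PP=\NP$. Each of our reductions calls the algorithm once.

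\paragraph{Label Cover.}
An instance $\LC$ consists of a biregular bipartite graph $(U,W,E)$, alphabets $\Sigma_U$ and $\Sigma_W$, and a map $\pi_e:\Sigma_U\to\Sigma_W$ for every edge $e$. A labeling $a:U\to\Sigma_U$, $b:W\to\Sigma_W$ \emph{satisfies} $e=(u,w)$ if $\pi_e(a(u))=b(w)$. Let $\val(\LC)$ be the largest fraction of edges that a labeling satisfies.

\begin{theorem}[\cite{ALMSS,Raz}; see~\cite{Feige} for regularity]\label{thm:lc}
There is a constant $c>0$ such that a 3SAT formula $\varphi$ and an integer $\ell\ge1$ can be turned, in time $|\varphi|^{O(\ell)}$, into a Label Cover instance $\LC$ with alphabets of size $2^{O(\ell)}$ and the following property. If $\varphi$ is satisfiable then $\val(\LC)=1$, and otherwise $\val(\LC)\le2^{-c\ell}$.
\end{theorem}

\paragraph{Related models.}
\begin{enumerate}
\item $\private$. The goods are partitioned among the agents, and each agent has an additive value for her own bundle. The share $\rrs_i$ is the total value of her $n$-th, $2n$-th, $3n$-th, \dots\ best goods. The share $\mms_i$ is the largest value of the worst bundle, according to $v_i$, over all partitions into $n$ bundles.
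\item $\decision$. There are $k$ issues, one alternative is chosen for each, and utilities add over the issues. For agent $i$, list the values of her best alternatives on the $k$ issues in decreasing order. Then $\rrs_i$ is the sum of the $n$-th, $2n$-th, \dots\ entries, and $\prop_i$ is $1/n$ times the sum of all entries.
\end{enumerate}

\section{Properties of fPO Allocations}\label{sec:fpo}
We begin with the limit of what fPO allocations can guarantee. The instance below is also the starting point of our reduction.

\begin{theorem}\label{thm:fpo}
For all $k\ge n\ge2$ and rational $\eta\in(0,1]$, there is an instance in which every fPO allocation gives some agent $i$ utility at most $\Top_i\big(\frac{k-n+1}{n}+\eta\big)$.
\end{theorem}
\begin{proof}
Write $k=rn+\ell$ with $0\le\ell<n$. Each agent has $k$ \emph{personal} goods, worth $1$ to her and $0$ to the others. There are also $\ell+1$ \emph{common} goods, each worth $(1+\eta)/n$ to every agent. Thus $\Top_i(s)=s$ for $s\le k$.

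Suppose an allocation contains at least $r\ge1$ personal goods of every agent. Then it omits a common good. Remove a $1/n$ fraction of one personal good of each agent, and add this common good. Every agent gains, so the allocation is not fPO. Hence in an fPO allocation some agent has at most $r-1$ personal goods, and her utility is at most
\[
r-1+\frac{(\ell+1)(1+\eta)}{n}\le\frac{k-n+1}{n}+\eta.\qedhere
\]
\end{proof}

The improvement in this proof is not available integrally, since the agent who gives up a whole personal good cannot be compensated. In the next section we add goods that make the compensation possible, given a solution to a hard problem.

\section{Complexity of Shares with PO}\label{sec:hard}

\begin{theorem}\label{thm:hard}
Fix a rational $\kappa\ge1$ and any $\delta>0$. Given a $\public$ instance with $k=\kappa n$, it is $\NP$-hard to find a weakly PO allocation $\x$ with $v_i(\x)\ge\Top_i(\kappa-1+\delta)$ for all agents $i$. This holds even when all values lie in $[0,1]$ and every agent has at least $k$ goods of value $1$.
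\end{theorem}
\begin{proof}
Let $r=\lfloor\kappa\rfloor$ and $\eps=\kappa-r$. We may decrease $\delta$, so assume that it is rational and that $\delta\le1-\eps$. Then $\kappa-1+\delta\le r$, so an allocation of the required kind always exists. Let $p$ be the smallest power of two with $p\ge256\kappa^2/\delta^2$, and set
\[
q=p^2,\qquad\eta=\frac{\delta}{8},\qquad\gamma=\frac{\eta^3}{32q^2}.
\]
By Theorem~\ref{thm:lc}, it is $\NP$-hard to distinguish $\val(\LC)=1$ from $\val(\LC)\le\gamma$. Let $\LC$ be such an instance, and let $d$ be the degree of the vertices in $W$.

Let $\Gamma$ be the group $\mathbb{F}_2^{\log_2q}$, which has $q$ elements. Let $\HH$ be a pairwise independent family of maps $\Sigma_W\to\Gamma$. That is, for a uniformly random $h\in\HH$, the values $h(b)$ are uniform and pairwise independent. Affine maps over a finite field of characteristic two, followed by a projection, give such a family of size $O((q+|\Sigma_W|)^2)$. Let $t$ be $|U|$ times the denominator of $\kappa$.

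\paragraph{The agents.} There are two kinds of agents.
\begin{itemize}
\item For each $(w,h,c)\in W\times\HH\times\Gamma$ there are $t$ \emph{checkers} of type $(w,h,c)$. Let $N=tq|W||\HH|$ be the number of checkers.
\item For each $u\in U$ there are $T=N/(p|U|)$ \emph{selectors} of $u$. There are $N/p$ selectors in total.
\end{itemize}
Thus $n=N+N/p\le2N$. By the choice of $t$, both $T$ and $k=\kappa n$ are integers.

\paragraph{The goods.} There are three kinds of goods. Values that are not mentioned are zero.
\begin{itemize}
\item Each checker has $k$ \emph{personal goods}, worth $1$ to her.
\item There are $\lceil(\eps+\delta/4)N\rceil$ \emph{common goods}, each worth $(1+\eta)/N$ to every agent.
\item For each selector $s$, label $a\in\Sigma_U$ and \emph{shift} $z\in\Gamma$, there are $k$ copies of a \emph{label good} $(s,a,z)$. It is worth $1$ to $s$. If $s$ is a selector of $u$, then its value to a checker of type $(w,h,c)$ is
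\[
\frac{1}{Td}\cdot\big|\{e\in E:\ e\text{ joins }u\text{ and }w,\ h(\pi_e(a))+z=c\}\big|.
\]
\end{itemize}
The instance has polynomial size. All values are at most $1$, and each agent has at least $k$ goods of value $1$. So the required guarantee is
\begin{equation}\label{eq:fair}
v_i(\x)\ge r-1+\eps+\delta\qquad\text{for all }i\in\A.
\end{equation}

We record two facts. First, since $\eps+\delta/4\le1$ and $N\ge16/\delta$, all the common goods together are worth at most
\begin{equation}\label{eq:common}
\Big(\eps+\frac\delta4+\frac1N\Big)(1+\eta)\le\eps+\frac\delta4+\eta+\frac2N\le\eps+\frac\delta2
\end{equation}
to any agent. Second, a vertex of $U$ has $d|W|/|U|$ edges, and an edge together with a map $h$ determines $c$. Hence the values of one label good, summed over all checkers, equal
\begin{equation}\label{eq:spill}
\frac{d|W|}{|U|}\cdot\frac{t|\HH|}{Td}=\frac{N/q}{N/p}=\frac1p.
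\end{equation}

Now let $\x$ be any allocation satisfying~\eqref{eq:fair}. Call a checker \emph{short} if $\x$ contains fewer than $r$ of her personal goods.

\begin{claim}\label{clm:structure}
\textup{(i)} For each selector $s$, the allocation $\x$ contains a label good of the form $(s,a,z)$. \textup{(ii)} At most $\eta N/8$ checkers are short. \textup{(iii)} At least $N/q$ common goods are not in $\x$.
\end{claim}
\begin{proof}
A selector values only her own label goods and the common goods. So (i) follows from \eqref{eq:fair} and~\eqref{eq:common}.

By the same two inequalities, a short checker gets at least $\delta/2$ from label goods. By~\eqref{eq:spill}, all checkers together get at most $k/p\le2\kappa N/p$ from label goods. The number of short checkers is therefore at most
\[
\frac{4\kappa N}{p\delta}\le\frac{\delta N}{64\kappa}=\frac{\eta N}{8\kappa},
\]
which gives (ii). Each other checker has at least $r$ personal goods in $\x$. Hence the number of common goods in $\x$ is at most
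\[
\kappa\Big(N+\frac Np\Big)-r\Big(N-\frac{\delta N}{64\kappa}\Big)\le\eps N+\frac{\kappa N}{p}+\frac{\delta N}{64}\le\Big(\eps+\frac\delta8\Big)N.
\]
At least $\delta N/8\ge N/q$ common goods remain, which gives (iii).
\end{proof}

\paragraph{Reading a labeling from $\x$.}
For every selector, fix one of her label goods in $\x$ and call it \emph{designated}. For $w\in W$, consider the following experiment. Choose a uniformly random edge $e=(u,w)$ at $w$ and a uniformly random selector $s$ of $u$. Let $(s,a,z')$ be her designated good. Define
\[
g_w(b,z)=\Pr[\pi_e(a)=b\text{ and }z'=z],\qquad g_w(b)=\sum_{z\in\Gamma}g_w(b,z),\qquad Q=\E_{w\in W}\Big[\max_bg_w(b)\Big].
\]
The number $Q$ can be computed from $\x$ in polynomial time. Suppose we label each $w$ by a maximizer of $g_w(b)$, and each $u$ by the designated label of a random selector of $u$. The expected fraction of satisfied edges is $Q$. Therefore
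\begin{equation}\label{eq:sound}
Q\le\val(\LC).
\end{equation}

Let $\sigma_i$ be the value that checker $i$ gets from the designated goods. If she has type $(w,h,c)$, then
\begin{equation}\label{eq:sigma}
\sigma_i=\sum_{b\in\Sigma_W}g_w\big(b,\,c-h(b)\big)\le1.
\end{equation}
Call her \emph{exceptional} if $\sigma_i>(1+\eta/2)/q$.

\begin{claim}\label{clm:even}
If $Q\le\gamma$, then at most $\eta N/(8q)$ checkers are exceptional.
\end{claim}
\begin{proof}
Fix $w$ and $c$, and choose $h\in\HH$ at random. The terms of~\eqref{eq:sigma} are pairwise independent. The term for $b$ has mean $g_w(b)/q$ and second moment $\sum_zg_w(b,z)^2/q\le g_w(b)^2/q$. Since $\sum_bg_w(b)=1$, the sum has mean $1/q$ and variance at most $\max_bg_w(b)/q$. By Chebyshev's inequality, it exceeds $(1+\eta/2)/q$ with probability at most $(4q/\eta^2)\max_bg_w(b)$. Averaging over $w$ and $c$, the fraction of exceptional checkers is at most $4q\gamma/\eta^2=\eta/(8q)$.
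\end{proof}

\begin{claim}\label{clm:improve}
If $\val(\LC)=1$ and $Q\le\gamma$, then $\x$ is not weakly PO.
\end{claim}
\begin{proof}
Let $(a^*,b^*)$ be a labeling that satisfies all edges. For $z\in\Gamma$, let $C_z$ be the set of checkers whose type $(w,h,c)$ has $c=h(b^*(w))+z$. These $q$ sets partition the checkers, and each has size $N/q$. By Claim~\ref{clm:structure}(ii), we can fix $z$ such that $C_z$ contains at most $\eta N/(8q)$ short checkers. We modify $\x$ in four steps.
\begin{enumerate}
\item For each $u\in U$ and each selector $s$ of $u$, replace her designated good by $(s,a^*(u),z)$.
\item Remove one personal good of each checker in $C_z$ who is not short.
\item Add one personal good of each exceptional checker.
\item Add unused common goods until the allocation again has $|\x|$ goods.
\end{enumerate}
Step 2 removes between $(1-\eta/8)N/q$ and $N/q$ goods. By Claim~\ref{clm:even}, Step 3 adds at most $\eta N/(8q)$ goods. So Step 4 adds between $(1-\eta/4)N/q$ and $N/q$ common goods, and these are available by Claim~\ref{clm:structure}(iii). The allocation never has more than $k$ goods, so the $k$ copies of each label good and the $k$ personal goods of each checker suffice for Steps 1 and 3.

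In Step 4, every agent gains at least
\begin{equation}\label{eq:gain}
\frac{(1-\eta/4)(1+\eta)}{q}>\frac{1+\eta/2}{q}.
\end{equation}
Steps 1--3 do not change the utility of a selector, so every selector is strictly better off.

Consider a checker $i$. If $i\in C_z$, then all $d$ edges at her vertex are satisfied, and each contributes $T\cdot\frac1{Td}$ to her value for the new label goods. She therefore gets exactly $1$ from these goods, which covers any loss in Step 2. If $i\notin C_z$, she loses nothing in Step 2. In both cases, her only remaining loss is the value $\sigma_i$ of the old designated goods. If she is not exceptional, then $\sigma_i$ is smaller than the gain~\eqref{eq:gain}. If she is exceptional, then Step 3 gives her $1\ge\sigma_i$, and she also receives the gain~\eqref{eq:gain}. So every checker is strictly better off as well.
\end{proof}

To finish, let $\x$ be a weakly PO allocation satisfying~\eqref{eq:fair}, and compute $Q$. If $\val(\LC)\le\gamma$, then $Q\le\gamma$ by~\eqref{eq:sound}. If $\val(\LC)=1$, then $Q>\gamma$ by Claim~\ref{clm:improve}. Thus $\x$ lets us distinguish the two cases in polynomial time.
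\end{proof}

When $k=n$, Theorem~\ref{thm:hard} excludes every constant approximation factor. Under a stronger assumption it excludes almost polynomial factors.

\begin{corollary}\label{cor:quasi}
Fix $\zeta\in(0,1)$. Unless $\NP$ has quasi-polynomial time algorithms, no polynomial-time algorithm finds a weakly PO and $2^{-(\log n)^{1-\zeta}}$-RRS allocation on all instances with $k=n$.
\end{corollary}
\begin{proof}
For $\kappa=1$, the reduction has $\gamma=\Omega(\delta^{11})$, and it runs in time polynomial in $1/\delta$ and the size of $\LC$. Apply Theorem~\ref{thm:lc} with $\ell=\lceil(\log|\varphi|)^{1/\zeta}\rceil$. We can then take $\delta=2^{-\Theta(\ell)}$. The instance has quasi-polynomial size, and $\log n=O(\ell\log|\varphi|)=O(\ell^{1+\zeta})$. Hence $(\log n)^{1-\zeta}=o(\ell)$, and the stated factor exceeds $\delta$ for all large $\varphi$.
\end{proof}

\section{Algorithms for Shares with PO}\label{sec:alg}
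We now give the matching algorithm. For rational demands $D_1,\dots,D_n$, let
\[
P(D)=\{\y\in[0,1]^m: v_i(\y)\ge D_i\text{ for all }i\in\A\}.
\]
For $\y\in[0,1]^m$, write $F(\y)=\{j:y_j=1\}$ and $S(\y)=\{j:y_j>0\}$.

\begin{lemma}\label{lem:lp}
If $P(D)\ne\emptyset$, we can compute in polynomial time a vertex $\y$ of $P(D)$ that minimizes $|\y|$ and has the following property. Every set $Y$ with $F(\y)\subseteq Y\subseteq S(\y)$ and $|Y|\le k$ can be extended in polynomial time to an fPO allocation.
\end{lemma}
\begin{proof}
Compute a vertex $\y$ that minimizes $|\y|-\mu\sum_iv_i(\y)$ over $P(D)$, where $\mu>0$ is small. Vertices have polynomial bit length. So we can choose $\mu$ with polynomially many bits such that $\y$ also minimizes $|\y|$.

Let $\lambda_i\ge0$ be optimal dual multipliers for the demand constraints, and give good $j$ the weight $\omega_j=\sum_i(\mu+\lambda_i)v_{ij}$. By duality, $\y$ minimizes $\sum_j(1-\omega_j)y_j$ over $[0,1]^m$. Hence $\omega_j\ge1$ for $j\in S(\y)$, and $\omega_j\le1$ for $j\notin F(\y)$. So $Y$ consists of $|Y|$ goods of largest weight. Add the heaviest remaining goods until there are $k$. The resulting allocation maximizes $\sum_i(\mu+\lambda_i)v_i(\cdot)$ over all fractional allocations. All coefficients $\mu+\lambda_i$ are positive, so it is fPO.
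\end{proof}

\begin{theorem}\label{thm:alg}
Given a rational $\y^0\in[0,1]^m$ with $|\y^0|\le k-n+1$, we can compute in polynomial time an fPO allocation $\x$ with $v_i(\x)\ge v_i(\y^0)$ for all $i$. In particular, we can ensure that $v_i(\x)\ge\Top_i\big(\frac{k-n+1}{n}\big)$ for all $i$.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:lp} with $D_i=v_i(\y^0)$, so that $|\y|\le k-n+1$. If $\y$ is integral, then $|S(\y)|\le k$. Otherwise $|F(\y)|<|\y|$, and so $|F(\y)|\le k-n$. A vertex of $P(D)$ has at most $n$ fractional coordinates, so again $|S(\y)|\le k$. Extending $Y=S(\y)$ proves the first statement.

For the second statement, choose for each agent a vector of size at most $(k-n+1)/n$ that attains $\Top_i((k-n+1)/n)$. Let $\y^0$ be the coordinatewise maximum of these $n$ vectors.
\end{proof}

Theorems~\ref{thm:hard} and~\ref{thm:alg} together prove~\eqref{eq:threshold}. They also determine the optimal approximation factors.

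\begin{corollary}\label{cor:factors}
Fix a rational $\kappa\ge1$, and consider instances with $k=\kappa n$. Each of the following can be achieved together with fPO in polynomial time:
\begin{enumerate}
\item[(i)] a factor $(\kappa-1)/\lfloor\kappa\rfloor$ of RRS;
\item[(ii)] a factor $1-1/\kappa$ of Prop;
\item[(iii)] when $\kappa$ is an integer, a factor $1-1/\kappa$ of the max-min utility.
\end{enumerate}
In each case, achieving any larger constant factor together with weak PO is $\NP$-hard. In particular, finding an RRS+PO allocation is $\NP$-hard for every $\kappa$.
\end{corollary}
\begin{proof}
By concavity, $\Top_i(\kappa-1)\ge\frac{\kappa-1}{s}\Top_i(s)$ for every positive $s\ge\kappa-1$. Taking $s=\lfloor\kappa\rfloor$ and $s=k$, Theorem~\ref{thm:alg} gives (i) and (ii). For (iii), compute a fractional allocation that maximizes the minimum utility, multiply it by $1-1/\kappa$, and use the result as $\y^0$.

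In the instances of Theorem~\ref{thm:hard}, we have $\rrs_i=\lfloor\kappa\rfloor$ and $\prop_i=\kappa$ for all $i$, and the max-min utility is at least $\lfloor\kappa\rfloor$. In each case a larger factor gives~\eqref{eq:fair} for some constant $\delta>0$.
\end{proof}

\paragraph{Binary valuations.} The loss of one good per agent disappears when all values are $0$ or $1$.

\begin{theorem}\label{thm:binary}
For binary valuations, an RRS+fPO allocation can be computed in polynomial time.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:lp} with the integer demands $D_i=\rrs_i\le k/n$. Since $v_i(\y)\ge D_i$, agent $i$ values at least $D_i$ goods of $S(\y)$. Let her pick $D_i$ of them, taking goods of $F(\y)$ first. Let $Y$ be the union of all picks. Then $Y\subseteq S(\y)$, $|Y|\le k$, and $Y$ is RRS.

It remains to check that $F(\y)\subseteq Y$. Let $j\in F(\y)$. Some agent $i$ with $v_{ij}=1$ has $v_i(\y)=D_i$, as otherwise we could decrease $y_j$, contradicting the minimality of $|\y|$. This agent values at most $D_i$ goods of $F(\y)$, so she picks all of them, including $j$. By Lemma~\ref{lem:lp}, $Y$ extends to an fPO allocation.
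\end{proof}

\section{Complexity in the Related Models}\label{sec:models}
The instances of Theorem~\ref{thm:hard} can be written as decision problems. This turns the exact hardness result of Conitzer \textit{et al.}~\cite{CFS} into hardness of approximation.

\begin{corollary}\label{cor:decision}
Fix a rational $\kappa\ge1$ and $\delta>0$. In $\decision$ with $\kappa n$ issues, it is $\NP$-hard to find a weakly PO outcome that is $\big(\frac{\kappa-1}{\lfloor\kappa\rfloor}+\delta\big)$-RRS, or one that is $\big(1-\frac1\kappa+\delta\big)$-Prop.
\end{corollary}
\begin{proof}
Take the instance from the proof of Theorem~\ref{thm:hard}, and create $k$ issues. Every issue offers one personal good of each checker and one copy of each label good. There are at most $N\le k$ common goods, and we offer the $j$-th one only in issue $j$. The outcomes now realize exactly the same utility vectors as the allocations with $k$ goods. On every issue, the best alternative of every agent has value $1$. So $\rrs_i=\lfloor\kappa\rfloor$ and $\prop_i=\kappa$, as before.
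\end{proof}

For private goods we use a simpler principle, which is standard in the study of Pareto optimality (see e.g.~\cite{ABH}): if one outcome is best for all agents at once, then every PO outcome must be best for all agents. In our instances the share guarantee limits what each agent can receive, so the principle applies among the fair allocations.

\begin{theorem}\label{thm:private}
Fix $\delta>0$. In $\private$ it is $\NP$-hard to find a PO allocation that is \textup{(i)} $(2/3+\delta)$-MMS, or \textup{(ii)} $(5/6+\delta)$-RRS. Part \textup{(i)} holds even for instances that have an exact MMS allocation.
\end{theorem}
\begin{proof}
We reduce from Exact Cover by 3-Sets~\cite{GJ}. The input is a universe of $3q$ elements and triples $C_1,\dots,C_\ell$, where we may assume $\ell\ge q\ge4$. The question is whether $q$ of the triples partition the universe.

Fix an integer $K>1/\delta$. Each good is either \emph{big}, of size $3$, or \emph{small}, of size $1$. Its value to an agent is $K+1$ times its size if she \emph{likes} it, and $K$ times its size otherwise. There is one small good for each element. For each triple $C_i$ there is a \emph{set agent}, who likes the three goods of $C_i$ and all big goods. The two parts complete the instance differently.

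\emph{Part (i).} There are $\ell-q$ big goods, and $n=\ell$. Let $B=3$. The goods can be split into $n$ bundles of size $3$, so $\mms_i\ge3K$. Equality holds: a partition either has a bundle of size at most $2$, or has $q\ge4$ bundles of three small goods, one of which misses $C_i$. Hence an exact MMS allocation exists. A bundle of size at most $2$ is worth at most $2(K+1)<(2/3+\delta)\cdot3K$.

\emph{Part (ii).} Add $f=\ell-q$ \emph{filler} agents and $6f$ further small goods. The fillers like exactly these $6f$ goods. Now $n=2\ell-q$, and there are $3q+6f=3n$ small goods. There are also $n$ big goods. Let $B=6$. Every agent has $\rrs_i\ge3K+K+K+K=6K$. A bundle of size at most $5$ is worth at most $5(K+1)<(5/6+\delta)\cdot6K$.

In both parts, the total size is $Bn$, and a fair allocation gives every agent size at least $B$. So it gives every agent size exactly $B$, and utility at most $B(K+1)$. Call an allocation \emph{perfect} if every agent receives size $B$ and likes all her goods. A perfect allocation dominates every fair allocation that is not perfect. Hence a fair and PO allocation is perfect if and only if a perfect allocation exists.

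In a perfect allocation, a set agent receives all or none of the goods of her triple, since $B$ is a multiple of $3$. The triples received form an exact cover. Conversely, given an exact cover, give each chosen triple to its set agent, and give six liked goods to each filler. The big goods then bring every set agent to size $B$: part (i) needs $\ell-q$ of them, and part (ii) needs $2\ell-q$. So a perfect allocation exists if and only if an exact cover does.
\end{proof}

\section{Discussion}
We determined the largest share of public goods that can be computed together with Pareto optimality. For every fixed ratio $k/n$, it is the value of $k/n-1$ favorite goods. The same threshold governs the \emph{existence} of fPO allocations and the \emph{tractability} of PO and weakly PO allocations. So for this problem, a polynomial-time algorithm gains nothing by settling for the weaker notions of efficiency.

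Several questions remain open. When $k=n$, Theorem~\ref{thm:alg} gives $1/n$-RRS, while Corollary~\ref{cor:quasi} excludes only the factor $2^{-(\log n)^{1-\zeta}}$. For public decisions, we do not know whether Corollary~\ref{cor:decision} is tight. For private goods, Theorem~\ref{thm:private} leaves open whether some constant fraction of the maximin share can be computed together with PO.

\end{document}
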